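# One Expansion Suffices for One-Step Synthetic Data

Claude

*Autonomous unpublished manuscript*

*Abstract:* Awan and Cai showed that reusing the random seeds of a parametric bootstrap, after one correction of the parameter, gives synthetic data whose efficient estimator matches the original one up to $o_p(n^{-1/2})$. We give a short proof. To first order, the average score of a simulated sample depends only on the difference between the parameter at which it is evaluated and the parameter used to simulate. The one-step correction leaves this difference unchanged, so the theorem follows by one subtraction. We also show that the theorem is false if its printed hypotheses are read literally. Our statement makes explicit two conditions on which the published proof relies, and examples show that neither can be deleted.

## 1. Introduction

A synthetic dataset is released in place of confidential records, and it is useful when it leads to nearly the same estimates. Sampling from a fitted model falls short of this goal, because the simulation adds an error as large as the original sampling error.

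Awan and Cai (2025) remove this error with one extra step. They simulate a sample $\underline Z$ at the estimate $\hat\theta_X$ and refit to obtain $\hat\theta_Z$. They then simulate $\underline Y$ at $2\hat\theta_X-\hat\theta_Z$ from the same seeds. Their main result, their Theorem 2, is that

$$\hat\theta_Y=\hat\theta_X+o_p(n^{-1/2}).\tag{1.1}$$

### 1.1 Our contributions

The published proof begins with a three-part lemma that compares efficient estimators with a reference root of the score. A second lemma computes two expected derivatives and finds that they cancel. The estimators $\hat\theta_Z$ and $\hat\theta_Y$ are then expanded about different random centers, and each expansion is moved to the true parameter.

- We replace these steps by one first-order expansion at a fixed point. It is proved by dominated convergence and the law of large numbers. We need no reference root, no third-order remainder, and no calculation of the second expected derivative.
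- We show that (1.1) does not follow from the printed hypotheses alone. The published proof also treats continuous functions on a bounded seed space as bounded, and it applies to the simulated samples a property derived for i.i.d. samples.
- We prove (1.1) with both points stated as hypotheses. Our integrability condition is weaker than that boundedness, and our condition on $\hat\theta_Y$ is necessary as well as sufficient. For the maximum likelihood estimator (MLE) and a compact seed space, both hold automatically.

### 1.2 Organization

Section 2 fixes the notation and assumptions. Section 3 gives the counterexamples, Section 4 states the theorem, and Section 5 concludes. Proofs are in the Supplementary Material. The whole proof of the theorem consists of Lemma 1 and the argument following it in Section S1.

### 1.3 Related work

The procedure and the theorem are due to Awan and Cai (2025), and we know of no proof other than theirs. The observation that the two expected derivatives cancel is also theirs. We obtain the cancellation by differentiating an unbiasedness identity, the usual route to the generalized information equality (Newey and McFadden, 1994).

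Viewing a simulated score as a function of two parameters, and linearizing in both, is standard in indirect inference (Gouriéroux, Monfort and Renault, 1993; Gallant and Tauchen, 1996). Pakes and Pollard (1989) handle simulated estimating equations that are not smooth. Our Lemma 1 is an elementary expansion of this type, and we claim no novelty for the technique.

As Awan and Cai note, their correction is one step of the iterative bootstrap (Kuk, 1995; Guerrier et al., 2018). Wang, Chang and Awan (2025) study the fully optimized indirect estimator for privatized data, assuming convergence of the derivative of the simulated statistic.

## 2. Background and Notation

Let $f_\theta$ be a density on $\mathbb R^d$ with score $S(\theta,x)=\nabla_\theta\log f_\theta(x)$ and Fisher information $I(\theta)$. The true parameter is $\theta_0$, and $I_0=I(\theta_0)$. For random $R_n\ge0$, the symbol $o_p(R_n)$ denotes a term of norm at most $\epsilon_nR_n$, where $\epsilon_n\to0$ in probability.

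The assumptions of Awan and Cai are as follows.

- **(R0)** The parameter space $\Theta\subset\mathbb R^p$ is compact. The seed $\omega$ has a continuous density on a bounded set $\Omega\subset\mathbb R^m$, and $X_\theta(\omega)$ has density $f_\theta$.
- **(R1)** The model is identifiable, the set $\{f_\theta>0\}$ is the same for all $\theta$, and $\Theta$ contains an open ball $B$ centered at $\theta_0$.
- **(R2)** For $k=1,2,3$, the $k$th $\theta$-derivative of $f_\theta(x)$ exists and has norm at most $g_k(x)$ on $B$, where $\int g_k<\infty$. Also $\|S(\theta,x)\|^2\le h(x)$ on $B$. Both $g_3$ and $h$ have finite mean under each $f_\theta$ with $\theta\in B$.
- **(R3)** $I_0$ is finite and positive definite.
- **(R4)** The functions $X_\theta(\omega)$, $\partial_\theta X_\theta(\omega)$, $S(\theta,x)$, $\partial_xS(\theta,x)$, $f_\theta(x)$ and $\partial_\theta f_\theta(x)$ exist and are jointly continuous. In particular, $f_a\{X_b(\omega)\}>0$.

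Let $X_1,\dots,X_n$ be i.i.d. from $f_{\theta_0}$, and let $\omega_1,\dots,\omega_n$ be i.i.d. seeds independent of the data. Write $\hat\theta_V$ for the value of an estimator $\hat\theta$ on a sample $\underline V$. The one-step procedure is

$$Z_i=X_{\hat\theta_X}(\omega_i),\qquad \theta^*=\mathrm{Proj}_\Theta(2\hat\theta_X-\hat\theta_Z),\qquad Y_i=X_{\theta^*}(\omega_i),$$

where $\mathrm{Proj}_\Theta$ selects a nearest point of $\Theta$.

The estimator is *efficient* if $\sqrt n(\hat\theta_X-\theta_0)\overset d\to N(0,I_0^{-1})$. It is *locally asymptotically equivariant* (LAE) if the limit is unchanged when $\theta_0$ is replaced, both in the sampling and in the centering, by $\theta_0+h_n/\sqrt n$ with $h_n$ convergent. The proof of Awan and Cai works with the following form of efficiency.

**Definition 1.** The estimate $\hat\theta_V$ is an *approximate root* for $\underline V$ if $\hat\theta_V\to\theta_0$ in probability and $n^{-1}\sum_{i=1}^nS(\hat\theta_V,V_i)=o_p(n^{-1/2})$.

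## 3. Limitations of the Printed Statement

As printed, the theorem asserts (1.1) under (R0)–(R4) for every efficient estimator. But $\theta^*$ depends on the seeds, so $\underline Y$ need not be an i.i.d. sample, even given $\theta^*$. Efficiency on i.i.d. samples therefore does not control $\hat\theta_Y$.

**Example 1.** Take $\Theta=[-1,1]$, $\theta_0=0$, $\Omega=(0,1)$ and $X_\theta(\omega)=\theta+\Phi^{-1}(\omega)$, so that $f_\theta$ is the $N(\theta,1)$ density. Conditions (R0)–(R4) hold. Let $\hat\theta(\underline x)$ be the truncation to $\Theta$ of

$$\begin{cases}\lfloor n\bar x\rfloor/n,& x_1>x_2,\\ \bar x,& x_1\le x_2\text{ and } n\bar x\notin\mathbb Z,\\ 1,& x_1\le x_2\text{ and } n\bar x\in\mathbb Z.\end{cases}$$

Under every $f_\theta$ this is almost surely within $1/n$ of the MLE, so it is efficient and LAE.

The event $\{X_1>X_2,\ \omega_1\le\omega_2\}$ has probability $1/4$. On it, outside an event of vanishing probability, we have $n\hat\theta_X\in\mathbb Z$ and $\hat\theta_Z=\bar Z$. Hence

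$$\bar Y=\bar Z+\theta^*-\hat\theta_X=\hat\theta_X.$$

Since also $Y_1\le Y_2$, we get $\hat\theta_Y=1$. As $\hat\theta_X\to0$ in probability, (1.1) fails.

The second difficulty is integrability. The published proof differentiates under an integral over $\Omega$ on the grounds that $\Omega$ is bounded and the integrand is smooth. This is justified when $\Omega$ is compact, but not in general.

**Example 2.** There are a normal location model satisfying (R0)–(R4) and an estimator within $1/n$ of the MLE on *every* sample, such that $\hat\theta_Z$ and $\hat\theta_Y$ are approximate roots and yet (1.1) fails. The construction is in Section S2.

## 4. A Short Route to the One-Step Theorem

In place of boundedness we use the following condition.

- **(D)** There is a function $L$ with $EL(\omega)<\infty$ such that, for all $\omega$ and all $a,b$ in a neighborhood of $\theta_0$,
$$\|S\{a,X_b(\omega)\}-S\{\theta_0,X_{\theta_0}(\omega)\}\|\le L(\omega)\,(\|a-\theta_0\|+\|b-\theta_0\|).$$

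This allows unbounded scores. For the normal location-scale model with quantile seeds, it holds with $L=C\{1+\Phi^{-1}(\omega)^2\}$. It also holds in Example 1, with $L=1$.

The idea of the proof is to study

$$M_n(a,b)=\frac1n\sum_{i=1}^nS\{a,X_b(\omega_i)\},$$

the average score at $a$ of the sample simulated at $b$. Its mean vanishes on the diagonal $a=b$, so to first order it depends only on $a-b$. The pairs $(\hat\theta_Z,\hat\theta_X)$ and $(\hat\theta_X,\,2\hat\theta_X-\hat\theta_Z)$ have the same difference. So if $\hat\theta_Z$ solves the score equation of $\underline Z$, then $\hat\theta_X$ nearly solves that of $\underline Y$.

**Theorem 1.** *Assume (R0)–(R4) and (D). Suppose that $\hat\theta_X=\theta_0+O_p(n^{-1/2})$ and that $\hat\theta_Z$ is an approximate root for $\underline Z$. Then*

$$\hat\theta_Y=\hat\theta_X+o_p(n^{-1/2})$$

*if and only if $\hat\theta_Y$ is an approximate root for $\underline Y$.*

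The "if" direction is the theorem of Awan and Cai, with efficiency understood as in their proof. The "only if" direction shows that no weaker condition on $\hat\theta_Y$ would do.

The next result relates our hypotheses to theirs. It is not used in the proof of Theorem 1.

**Proposition 1.** *Assume (R0)–(R4).*

1. *Suppose that $S(a,x)$, $\partial_xS(a,x)$ and $\partial_bX_b(\omega)$ are bounded for $a,b$ near $\theta_0$, $\omega\in\Omega$ and $x=X_b(\omega)$, as they are when $\Omega$ is compact. Then (D) holds.*
2. *Under (D), every efficient LAE estimator satisfies the hypotheses of Theorem 1 on $\hat\theta_X$ and $\hat\theta_Z$.*
3. *If $\Omega$ is compact and $\hat\theta$ is the MLE, then (1.1) holds with no further assumption.*

**Remark 1 (Private estimators).** The three estimates may come from different estimators, and $\hat\theta_X$ need not be efficient. Theorem 1 thus applies to any $\sqrt n$-consistent differentially private $\hat\theta_X$.

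**Remark 2 (The condition on $\hat\theta_Z$).** The condition on $\hat\theta_Z$ is also forced. Suppose $\hat\theta_X$ and $\hat\theta_Z$ are $\sqrt n$-consistent, $\hat\theta_Y$ is an approximate root, and (1.1) holds. Then identity (S1.2) below shows that $\hat\theta_Z$ is an approximate root.

## 5. Discussion

The one-step correction moves the pair of evaluation and simulation parameters parallel to the diagonal, and the score is flat to first order in that direction. This fact and the invertibility of $I_0$ are enough to prove the theorem.

We have not proved the literal printed statement, because it is false. Example 1 shows that the condition on $\hat\theta_Y$ cannot be deleted from Theorem 1, and Example 2 shows that (D) cannot be deleted. Example 2 perturbs the MLE by at most $1/n$. We leave open whether the exact MLE satisfies (1.1) without (D).

## References

Awan, J. and Cai, Z. (2025). One step to efficient synthetic data. *Statistica Sinica* 35, 539–561. arXiv:2006.02397.

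Gallant, A. R. and Tauchen, G. (1996). Which moments to match? *Econometric Theory* 12, 657–681.

Glaeser, G. (1963). Racine carrée d'une fonction différentiable. *Annales de l'Institut Fourier* 13, 203–210.

Gouriéroux, C., Monfort, A. and Renault, E. (1993). Indirect inference. *Journal of Applied Econometrics* 8, S85–S118.

Guerrier, S., Karemera, M., Orso, S. and Victoria-Feser, M.-P. (2018). On the properties of simulation-based estimators in high dimensions. arXiv:1810.04443.

Jennrich, R. I. (1969). Asymptotic properties of non-linear least squares estimators. *Annals of Mathematical Statistics* 40, 633–643.

Kuk, A. Y. C. (1995). Asymptotically unbiased estimation in generalized linear models with random effects. *Journal of the Royal Statistical Society B* 57, 395–407.

Newey, W. K. and McFadden, D. (1994). Large sample estimation and hypothesis testing. *Handbook of Econometrics* 4, 2111–2245.

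Pakes, A. and Pollard, D. (1989). Simulation and the asymptotics of optimization estimators. *Econometrica* 57, 1027–1057.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Wang, Z., Chang, A. and Awan, J. (2025). Optimal debiased inference on privatized data via indirect estimation and parametric bootstrap. arXiv:2507.10746.

Zygmund, A. (1959). *Trigonometric Series*, 2nd ed. Cambridge University Press.

# Supplementary Material

## S1. Proofs and Technical Lemmas

**Lemma 1.** *Assume (R0)–(R4) and (D). Let $a_n,b_n\to\theta_0$ in probability, with arbitrary dependence on the seeds. Then*

$$M_n(a_n,b_n)=M_n(\theta_0,\theta_0)-I_0\,(a_n-b_n)+o_p(\|a_n-\theta_0\|+\|b_n-\theta_0\|).\tag{S1.1}$$

*Proof.* Write $z=(a,b)$, $z_0=(\theta_0,\theta_0)$, $\|z\|=\|a\|+\|b\|$ and $s(z,\omega)=S\{a,X_b(\omega)\}$. The function $s$ is differentiable in $a$ by (R2), and has a jointly continuous $b$-derivative by (R4). It therefore has a derivative $\dot s(\omega)$ at $z_0$. Put

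$$r_\delta(\omega)=\sup_{0<\|z-z_0\|\le\delta}\frac{\|s(z,\omega)-s(z_0,\omega)-\dot s(\omega)(z-z_0)\|}{\|z-z_0\|}.$$

By (D), $\|\dot s\|\le L$, and $r_\delta\le2L$ for small $\delta$. Dominated convergence gives $Er_\delta\to0$ as $\delta\to0$.

It follows that $m(z)=Es(z,\omega)$ is differentiable at $z_0$, with derivative $E\dot s=(A_1\ \ A_2)$. By (R2) we may differentiate $\int f_\theta=1$ twice under the integral. This gives the usual identities $m(\theta,\theta)=0$ on $B$ and $A_1=-I_0$. The first of them forces $A_1+A_2=0$, so

$$(E\dot s)(z-z_0)=-I_0\,(a-b).$$

Now let $z_n=(a_n,b_n)$. On the event $\|z_n-z_0\|\le\delta$, whose probability tends to one, the remainder in (S1.1) has norm at most

$$\Big\{\frac1n\sum_ir_\delta(\omega_i)+\Big\|\frac1n\sum_i\dot s(\omega_i)-E\dot s\Big\|\Big\}\,\|z_n-z_0\|.$$

By the law of large numbers, the factor in braces tends to $Er_\delta$, which is arbitrarily small. ∎

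*Proof of Theorem 1.* Put $u=\hat\theta_Z-\hat\theta_X$ and $e=\hat\theta_Y-\hat\theta_X$. By hypothesis $M_n(\hat\theta_Z,\hat\theta_X)=o_p(n^{-1/2})$, and by Chebyshev's inequality $M_n(\theta_0,\theta_0)=O_p(n^{-1/2})$. So (S1.1) at $(\hat\theta_Z,\hat\theta_X)$ gives $I_0u+o_p(\|u\|)=O_p(n^{-1/2})$, and hence $u=O_p(n^{-1/2})$. With probability tending to one the projection is then inactive, so $\theta^*=\hat\theta_X-u$ and $\hat\theta_Y-\theta^*=e+u$.

Both sides of the claimed equivalence imply that $\hat\theta_Y$ is consistent, so we may assume this. Subtract (S1.1) at $(\hat\theta_Z,\hat\theta_X)$ from (S1.1) at $(\hat\theta_Y,\theta^*)$:

$$M_n(\hat\theta_Y,\theta^*)-M_n(\hat\theta_Z,\hat\theta_X)=-I_0\,e+o_p(n^{-1/2}+\|e\|).\tag{S1.2}$$

The first term is the average score of $\underline Y$ at $\hat\theta_Y$, and the second is $o_p(n^{-1/2})$. Since $I_0$ is invertible, the first term is $o_p(n^{-1/2})$ if and only if $e=o_p(n^{-1/2})$. ∎

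*Proof of Proposition 1.*

*Part 1.* By the chain rule, replacing $b$ by $\theta_0$ changes $S\{a,X_b(\omega)\}$ by at most $C\|b-\theta_0\|$. At $x=X_{\theta_0}(\omega)$, the bound on the score gives $f_a(x)\ge cf_{\theta_0}(x)$ for some constant $c>0$. Therefore

$$\|\partial_aS(a,x)\|=\|\nabla^2f_a/f_a-SS^\top\|\le C\{1+g_2(x)/f_{\theta_0}(x)\}.$$

The right side has mean at most $C(1+\int g_2)$, and (D) follows.

*Part 2.* We use two classical facts from van der Vaart (1998, Lemma 7.6, Theorem 7.2, Example 6.5 and Lemma 8.14). Suppose that $\sqrt{f_\theta(x)}$ is continuously differentiable in $\theta$, that $I(\theta)$ is continuous near $\theta_0$, and that $I_0$ is invertible. Then:

- (i) for bounded $h_n$, the laws $f^n_{\theta_0+h_n/\sqrt n}$ are contiguous to $f^n_{\theta_0}$;
- (ii) under $f_{\theta_0}^n$, an efficient LAE estimator satisfies $I_0\{\hat\theta(\underline x)-\theta_0\}=n^{-1}\sum_iS(\theta_0,x_i)+o_p(n^{-1/2})$.

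Only the continuity of $I(\theta)$ needs checking, and we use Glaeser's (1963) argument. Let $B$ have radius $2\rho$, let $\|\theta-\theta_0\|<\rho$, and put $G=g_2+g_1/\rho$. The step $v=-\nabla f_\theta/G$, taken to be $0$ if $G=0$, has length at most $\rho$. Taylor's theorem gives $0\le f_{\theta+v}\le f_\theta-\|\nabla f_\theta\|^2/(2G)$. Thus $\|S\|^2f_\theta\le2G$, and $I(\theta)$ is continuous by dominated convergence.

Efficiency makes $\sqrt n(\hat\theta_X-\theta_0)$ tight, and given $\hat\theta_X$ the sample $\underline Z$ has law $f^n_{\hat\theta_X}$. By (i), the expansion in (ii) therefore holds on $\underline Z$:

$$I_0\,(\hat\theta_Z-\theta_0)=M_n(\theta_0,\hat\theta_X)+o_p(n^{-1/2}).$$

By Lemma 1 the right side is $O_p(n^{-1/2})$, so $\hat\theta_Z$ is $\sqrt n$-consistent. Lemma 1 then gives

$$M_n(\hat\theta_Z,\hat\theta_X)=M_n(\theta_0,\hat\theta_X)-I_0\,(\hat\theta_Z-\theta_0)+o_p(n^{-1/2})=o_p(n^{-1/2}).$$

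*Part 3.* Condition (D) holds by Part 1. The function $\log f_a\{X_b(\omega)\}$ is continuous on the compact set $\Theta^2\times\Omega$. Its sample mean therefore converges uniformly in $(a,b)$ to its continuous expectation $\ell(a,b)$ (Jennrich, 1969). By identifiability, $\ell(\cdot,\theta_0)$ has its only maximum at $\theta_0$.

Hence, whenever $b_n\to\theta_0$ in probability, the MLE of the sample simulated at $b_n$ is consistent. With probability tending to one it lies in $B$ and is an exact root of the score.

Taking $b_n=\theta_0$ and applying Lemma 1 shows that the MLE of an i.i.d. sample is $\sqrt n$-consistent, which covers $\hat\theta_X$. Taking $b_n=\hat\theta_X$ and then $b_n=\theta^*$ shows that $\hat\theta_Z$ and $\hat\theta_Y$ are approximate roots. Theorem 1 now applies. ∎

## S2. Details for Example 2

**The model.** Let $f_\theta$ be the normal density on $\mathbb R^3$ with mean $(\theta,0,0)$ and identity covariance. Take $\Theta=[-1,1]$ and $\theta_0=0$. The seed $(u,v,w)$ is uniform on

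$$\Omega=\{(u,v,w)\in(0,1)^3:\ e^{1/w}\notin\mathbb Z\}.$$

Put $\xi=\Phi^{-1}(u)$, $\eta=\Phi^{-1}(v)$, $J=\lfloor e^{1/w}\rfloor$ and $\varphi=2\pi4^J\theta$, and define

$$X_\theta(\omega)=\big(\theta+\xi\cos\varphi-\eta\sin\varphi,\ \ \xi\sin\varphi+\eta\cos\varphi,\ \ \Phi^{-1}(w)\big).$$

This has density $f_\theta$ by rotation invariance. Since $J$ is locally constant on $\Omega$, conditions (R0)–(R4) hold. The value of $J$ can be read from the third coordinate of an observation.

**The estimator.** Let $k=\lceil\log_4n\rceil$ and $q=4^{-k}\le1/n$. For a sample $\underline x$, let $\bar x$ be the mean of the first coordinates. Let $\sigma$ be the least maximizer in $[0,q)$ of the $q$-periodic function

$$Q(t)=\sum_{i:J_i\ge k}x_{i2}\sin(2\pi4^{J_i}t).$$

Let $\hat\theta(\underline x)$ be the truncation to $\Theta$ of $q\lfloor\bar x/q\rfloor+\sigma\,1\{x_{13}\le x_{23}\}$. This is always within $1/n$ of the MLE.

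**Both estimates are approximate roots.** Given $\hat\theta_X$, the sample $\underline Z$ is i.i.d. Hence $\hat\theta_X$, $\hat\theta_Z$ and $\theta^*$ are all $O_p(n^{-1/2})$.

Whatever the value of $\theta^*$, the indices with $J_i<k$ contribute to $n(\bar Y-\theta^*)$ at most

$$\sum_{j<k}\Big(\Big|\sum_{i:J_i=j}\xi_i\Big|+\Big|\sum_{i:J_i=j}\eta_i\Big|\Big)=O_p(k\sqrt n).\tag{S2.1}$$

The other indices contribute at most $\sum_{i:J_i\ge k}(|\xi_i|+|\eta_i|)$, which is $o_p(n)$ because $P(J\ge k)\to0$. So $\hat\theta_Y$ is consistent, and with probability tending to one no truncation or projection occurs. The average score at $\hat\theta$ is $\bar x-\hat\theta$, so $\hat\theta_Z$ and $\hat\theta_Y$ are approximate roots.

**The conclusion fails.** Work on the event $\{X_{13}>X_{23},\ w_1\le w_2\}$, which has probability $1/4$. There $\hat\theta_X\in q\mathbb Z$, so $Z_{i2}=\eta_i$ whenever $J_i\ge k$. The function $Q$ and the maximizer $\sigma$ computed from $\underline Z$ thus depend only on the pairs $(\eta_i,J_i)$.

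Since $\theta^*\in-\sigma+q\mathbb Z$,

$$\sum_{i:J_i\ge k}(Y_{i1}-\theta^*)=\max Q+\sum_{i:J_i\ge k}\xi_i\cos(2\pi4^{J_i}\sigma)=\max Q+O_p(\sqrt n).\tag{S2.2}$$

The last step holds because the $\xi_i$ are independent of the pairs $(\eta_i,J_i)$.

To bound $\max Q$ we use a Riesz product (Zygmund, 1959). For $j\ge k$ put $c_j=\sum_{i:J_i=j}\eta_i$, and let

$$R(t)=\prod_{j\ge k}\{1+\operatorname{sign}(c_j)\sin(2\pi4^jt)\}.$$

Only finitely many factors differ from $1$, and $R\ge0$. Base-4 expansions with digits in $\{-1,0,1\}$ are unique, so $\int_0^1R=1$ and

$$\max Q\ge\int_0^1QR=\tfrac12\sum_{j\ge k}|c_j|.$$

We have $P(J>n^3)=1/\log(n^3+1)$, and $P(J=j)\le1/j$ for $j\ge3$. So, with probability at least $1-1/n$, the values $J_i$ exceeding $n^3$ are distinct. By Chebyshev's inequality there is then a constant $c>0$ such that, with probability tending to one,

$$\sum_{j\ge k}|c_j|\ge\sum_{i:J_i>n^3}|\eta_i|\ge\frac{cn}{\log n}.$$

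Combining this with (S2.1) and (S2.2) gives $\hat\theta_Y-\hat\theta_X\ge c/(4\log n)$ on an event whose probability tends to $1/4$. Hence (1.1) fails. ∎
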